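# Sharp Limits of Differential Privacy and Noise as Defenses against Cross-Talk in Quantum Machine Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cross-talk from a co-tenant is a recognized threat to Quantum Machine Learning (QML), and differential privacy and noise are among the main proposed defenses. This paper determines how much protection they give. Consider an $n$-qubit classifier and an attacker whose couplings each involve at most $k$ of its qubits, and put $r=\lceil k/2\rceil$. We prove that an attack of strength $\tau$ changes the output probabilities of an $\varepsilon$-private classifier by $O(\varepsilon n^{r/(r+1)}\tau)$, where earlier certificates give $O(\varepsilon n\tau)$. The exponent is optimal for every $k$: some classifier with $\varepsilon=O(kn^{-r/(r+1)})$ is overturned by an attack of constant strength. The dependence on $n$ disappears if all couplings are between pairs of qubits. It also disappears, for every $k$, if privacy comes from independent noise on the input qubits.

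## I. Introduction

The review of QML security by Franco et al. [1] names cross-talk as a quantum-specific attack vector, and differential privacy (DP) and noise as promising defenses. Following the scaling pitfall of Liu and Wittek [2], it calls for guarantees that remain useful as the number of qubits grows. It leaves open whether these defenses protect against that attack. Cross-talk attacks have since been studied on trapped-ion quantum neural networks [3] and in simulations of shared hardware [4].

The difficulty is that DP limits the effect of changing *one* qubit. Cross-talk acts weakly on *all* qubits at once, and its terms interfere. Classical group privacy suggests that a $k$-body attack of strength $\tau$ should shift a probability by $O(\varepsilon k\tau)$. We show that this is false in general, find the correct power of $n$, and identify two settings where it is true.

**Table I.** Worst-case shift of an output probability, with $r=\lceil k/2\rceil$.

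| Defense | Attack | Order obtained from [9], [11], [12] | This paper |
|---|---|---|---|
| $\varepsilon$-DP | $k$-body | $\varepsilon n\tau$ | $O(\varepsilon n^{r/(r+1)}\tau)$, optimal exponent (Theorems 1, 2) |
| $\varepsilon$-DP | pairwise | $\varepsilon\sqrt n\,\tau$ | $24\varepsilon\tau$ (Theorem 3) |
| Local noise with survival probability $q$, $1/q\in\mathbb N$ | $k$-body | $qn\tau$ | $qk\tau$, optimal as $qk\to0$ (Theorem 4) |

Section II sets up the model and reviews earlier certificates, and Section III lists the tools. Section IV constructs the attack and Section V proves the guarantees. Sections VI and VII discuss limitations and conclude.

## II. What is a Cross-Talk Certificate?

### A. Classifiers and privacy

A classifier on $n$ qubits is a measurement $\{M_y\}$ that predicts its most probable label. We write $M$ for any one of its elements. All norms are operator norms, and $|P|$ is the weight of a Pauli string $P$.

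Two states are *neighbors* if they agree after one qubit is traced out [9]–[11]. A classifier is *$(\varepsilon,\delta)$-DP* if, for any two neighbors, the probabilities $p,p'$ of any set of labels satisfy $p\le e^\varepsilon p'+\delta$. It is *$\varepsilon$-DP* if $\delta=0$.

### B. Cross-talk

The attacker holds a system $E$ of any finite dimension, which may be entangled with the input. An operator is *$k$-body* if it has the form
$$H=\sum_{|P|\le k}P\otimes B_P,$$
with $P$ acting on the input qubits and arbitrary $B_P$ acting on $E$.

In a *$k$-body attack*, the joint system evolves before classification under $H(u)+\mathbb 1\otimes H_E(u)$. Both Hamiltonians are piecewise constant in the time $u$, and $H(u)$ is $k$-body. The *strength* of the attack is
$$\tau=\int\|H(u)\|\,du,$$
so operations on $E$ alone are free. For scale, flipping one qubit takes strength $\pi/2$.

Let $\Delta$ be the absolute change in the expectation of $M$. The Heisenberg equation gives
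$$\Delta\le\int\|[M,H(u)]\|\,du. \tag{1}$$
Since $\|M-\frac12\|\le\frac12$, we always have $\Delta\le\tau$. A *certificate* is a bound on $\Delta$. The prediction is safe if the top label leads by more than twice that bound.

### C. State of the art

Weber et al. [5] and, more recently, Guan and Huang [6] certify balls around the input in fidelity or trace distance. Du et al. [7] and Hirche et al. [8] derive guarantees for such balls from noise. Strength $\pi/2$ already suffices to reach an orthogonal state, so these methods certify at most constant strength.

Angrisani et al. [9] treat changes to a fixed set of qubits, and Gong et al. [13] use error correction against local adversarial noise. The closest results concern the Wasserstein distance $W_1$ of De Palma et al. [11], which is at most $n$ times the trace distance. Li et al. [12] show that a Hamiltonian on $k$ fixed qubits moves a state at $W_1$ speed $O(k\|H\|)$.

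For an $\varepsilon$-DP classifier, these two facts bound the rate in (1) by
$$O\Big(\varepsilon\min\Big\{n\|H\|,\ k\sum_P\|B_P\|\Big\}\Big).$$
This is of order $\varepsilon n\|H\|$ already for the one-body operator $\sum_iX_i\otimes|i\rangle\langle i|$.

## III. Research Methodology

We study the commutator in (1) through the *sensitivity*
$$\lambda(M)=\max_{i}\ \max_{P\in\{X,Y,Z\}}\|P_iMP_i-M\|.$$
This seminorm is invariant under conjugation by Pauli strings. It is within a factor $3/2$ of the quantum Lipschitz constant of [11].

**Lemma 1.** *An $(\varepsilon,\delta)$-DP classifier has $\lambda(M)\le\varepsilon+\delta$. Conversely, if $\frac14\le M\le\frac34$, then $\{M,\mathbb 1-M\}$ is $8\lambda(M)$-DP.*

*Proof.* The states $\rho$ and $P_i\rho P_i$ are neighbors, and $p-p'\le(1-e^{-\varepsilon})p+\delta\le\varepsilon+\delta$.

For the converse, average $M$ over the four Pauli conjugations of qubit $i$. The result acts trivially on that qubit and is within $\lambda(M)$ of $M$. Probabilities on neighbors therefore differ by at most $2\lambda(M)$, and they are at least $\frac14$. ∎

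We use five published results.

- **F1 (Chebyshev [14]).** A real polynomial of degree at most $k$ that is bounded by $1$ on $[-1,1]$ is bounded by $(2z)^k$ at $z\ge1$.
- **F2 (Bernstein [15]).** A finite sum $g(\theta)=\sum_jc_je^{i\omega_j\theta}$ with $\omega_j\in[-k,k]$ satisfies $|g'(0)|\le k\sup_{\theta\in\mathbb R}|g(\theta)|$.
- **F3 (Haagerup–Thorbjørnsen, in the form of [16, Sec. 4]).** Let $\Gamma_I$ be independent $D\times D$ matrices with independent centered complex Gaussian entries of variance $1/D$. Let $a_I$ be Hermitian $d\times d$ matrices with $\|\sum_I a_I^2\|\le1$. If $D\ge1+\ln d$, then $\mathbb E\|\sum_Ia_I\otimes\Gamma_I\|\le c_0$ for an absolute constant $c_0$.
- **F4 (Quantum Gilbert–Varshamov bound [17]).** There are stabilizer codes that encode $\ell$ qubits into $O(\ell)$ qubits with distance greater than $2\ell$.
- **F5 (Grothendieck–Krivine [18]).** For a real matrix $J$ and vectors $v_a,w_b$ of norm at most $1$ in a real Hilbert space, $|\sum J_{ab}\langle v_a,w_b\rangle|\le1.783\max x^{\mathsf T}Jy$, where $x,y$ range over sign vectors.

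## IV. Quantum Vulnerabilities

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for $k\ge1$, $r=\lceil k/2\rceil$ and $n\ge Ck^3$. There is a binary $\varepsilon$-DP classifier on $n$ qubits with*
$$\varepsilon\le Ck\,n^{-r/(r+1)},$$
*an input, and a $k$-body attack of strength at most $C$ that lowers the probability of a label from at least $0.99$ to at most $0.01$. If the attacker must start uncorrelated with the input, the same holds with strength $C\log n$.*

The construction has three parts:

1. An *attack vector* quickly moves an observable that is insensitive to every bit flip.
2. *Hardening* makes the observable insensitive to all single-qubit changes.
3. *Repetition* turns the movement into a change of label.

The first part draws on two earlier ideas. Pairing random matrices with their conjugates on a maximally entangled state goes back to Junge and Pisier [19]. A linear cutoff in Hamming weight appears in the adversary bound of Belovs and Špalek [20]. Ambainis and Belovs [21] found a related gap between polynomial degree and query complexity.

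### A. The attack vector

Let $k=2r-1$ and let $m\ge144k^2$ be an integer. Put
$$t=\lfloor m^{r/(r+1)}/4\rfloor\ge3k.$$
Let $A$ be a register of $km$ qubits. Let $R$ and $E$ have dimension $D$ each, where $D$ is the power of two with $km\le D<2km$.

**Lemma 2.** *There are an absolute constant $\kappa$, a state $\psi$ of $ARE$, and Hermitian operators $K$ on $AR$ and $H$ on $AE$, both of norm at most $1$, such that:*

1. *$H$ is $k$-body and contains only $X$ operators on $A$;*
2. *$\|X_iKX_i-K\|\le5/t$ for every $i\in A$;*
3. *$\langle K\rangle=0$ in $\psi$, and $\langle K\rangle\le-1/(8\kappa^4)$ after evolution under $H$ for time $1/(4\kappa^2)$.*

*Proof.* Split $A$ into $k$ groups of $m$ qubits. Let $I$ range over the $N=m^k$ sets with one qubit in each group, and let $X_I=\prod_{i\in I}X_i$. Let $\mathrm{maj}_I$ be the diagonal operator equal to $+1$ if fewer than $r$ bits in $I$ are ones, and $-1$ otherwise. It anticommutes with $X_I$, so
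$$G_I=\mathrm i\,X_I\,\mathrm{maj}_I$$
is a Hermitian unitary. Let $\Pi$ project onto strings of Hamming weight at most $t$.

*Counting ties.* Fix a qubit $i$ and put $S_{i,I}=X_iG_IX_i-G_I$. This vanishes unless $i\in I$. In that case $S_{i,I}^2=4T_{i,I}$, where $T_{i,I}$ projects onto strings with exactly $r-1$ ones in $I\setminus\{i\}$. A string of weight at most $t$ has this property for at most
$$\binom{2r-2}{r-1}t^{r-1}m^{r-1}\le(4tm)^{r-1}$$
sets $I\ni i$. Hence
$$\frac{t^2}{N}\Big\|\sum_I(\Pi S_{i,I}\Pi)^2\Big\|\le\frac{4^rt^{r+1}}{m^r}\le1. \tag{2}$$

*Choosing the couplings.* Define
$$a_I=N^{-1/2}\Big(X_I\oplus G_I^{\mathsf T}\oplus\bigoplus_{i\in A}t\,(\Pi S_{i,I}\Pi)^{\mathsf T}\Big).$$
By (2), $\|\sum_Ia_I^2\|\le1$. The dimension $d=(km+2)2^{km}$ satisfies $1+\ln d\le km\le D$.

Put $B_I=(\Gamma_I+\Gamma_I^\dagger)/\sqrt2$ and $\kappa=2\sqrt2c_0$. By F3 and Markov's inequality, $\|\sum_Ia_I\otimes B_I\|\le\kappa$ with probability at least $\frac12$. The variable
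$$\mu=\frac1{ND}\sum_I\operatorname{tr}B_I^2$$
has mean $1$ and variance $2/(ND^2)$, so $\mu\ge\frac12$ with probability greater than $\frac12$. Fix matrices with both properties and set
$$H=\frac1{\kappa\sqrt N}\sum_IX_I\otimes(B_I)_E,\qquad L=\frac1{\kappa\sqrt N}\sum_IG_I\otimes(B_I^{\mathsf T})_R.$$
Full transposition preserves norms, so the blocks of the direct sum give
$$\|H\|\le1,\qquad\|L\|\le1,\qquad\|\Pi(X_iLX_i-L)\Pi\|\le1/t.$$
Claim 1 holds by construction.

*Cutting off.* Let $F$ be the function of the Hamming weight that equals $1$ up to weight $k$, equals $0$ from weight $t$ on, and is linear in between. Put $K=FLF$.

Write primes for conjugation by $X_i$. Both $F$ and $F'$ are supported within $\Pi$, and $\|F'-F\|\le2/t$. Claim 2 follows from
$$K'-K=(F'-F)L'F'+F(L'-L)F'+FL(F'-F).$$

*Speed.* Let $\psi=|0\cdots0\rangle_A|\Phi\rangle_{RE}$, where $|\Phi\rangle=D^{-1/2}\sum_j|jj\rangle$. Each $G_I$ has zero diagonal, so $\langle K\rangle=0$. Moreover,
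$$\langle0|FG_IFX_{I'}|0\rangle=-\mathrm i\,\delta_{II'},\qquad\langle\Phi|B_I^{\mathsf T}\otimes B_I|\Phi\rangle=\frac{\operatorname{tr}B_I^2}{D}.$$
Thus $\langle KH\rangle=-\mathrm i\mu/\kappa^2$, and the initial derivative of $\langle K\rangle$ is
$$\langle\mathrm i[H,K]\rangle=-2\mu/\kappa^2\le-1/\kappa^2.$$
The second derivative is at most $4\|H\|^2\|K\|\le4$. Hence $\langle K\rangle\le-u/\kappa^2+2u^2$ at time $u$, which gives claim 3. ∎

### B. Hardening

The observable $K$ may still be sensitive to phase flips on $A$ and to errors on $R$. A code removes these sensitivities without obstructing the attack.

**Lemma 3.** *There are a register $Q$ of $O(km)$ qubits, an isometry $V:AR\to AQ$ with $X_iV=VX_i$ for all $i\in A$, and a Hermitian $\tilde K$ on $AQ$ such that*
$$\|\tilde K\|\le1,\qquad V^\dagger\tilde KV=K,\qquad\lambda(\tilde K)\le6/t.$$

*Proof.* By F4, let $\mathrm{Enc}$ encode $km+\log_2D$ qubits into $Q$ by a stabilizer code of distance greater than $2t$. With $|x\rangle$ ranging over the $X$ eigenbasis of $A$, define
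$$V|x\rangle|\phi\rangle=|x\rangle\otimes\mathrm{Enc}(|x\rangle|\phi\rangle).$$
Then $X_iV=VX_i$.

Call $e=Z_U\otimes P$ an *error*, where $U\subseteq A$ and $P$ is a Pauli string on $Q$. Its weight is $|U|+|P|$. Suppose this weight is at most $2t$. There are two cases.

- If $P$ anticommutes with a stabilizer, then $V^\dagger eV=0$.
- Otherwise $P$ is a stabilizer up to phase. If $U=\emptyset$, then $eV$ is a phase times $V$. If $U\ne\emptyset$, then $V^\dagger eV=0$, because $\langle x|Z_U|x\rangle=0$.

So for errors $e,e'$ of weight at most $t$, the isometries $eV$ and $e'V$ either agree up to phase or have orthogonal ranges.

Group all errors into classes $c$ according to $eV$ up to phase, and let $|c|$ be the least weight in a class. Put
$$K_c=eVKV^\dagger e^\dagger\quad(e\in c),\qquad\tilde K=\sum_c\max\{0,1-|c|/t\}\,K_c.$$
The operators $K_c$ with $|c|\le t$ have orthogonal supports. This gives $\|\tilde K\|\le1$ and $V^\dagger\tilde KV=K$.

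An error $g$ of weight one permutes the classes and changes $|c|$ by at most one. Therefore $g\tilde Kg-\tilde K$ is a combination of the $K_c$ with $|c|\le t$, with coefficients of size at most $1/t$. Its norm is at most $1/t$. This covers $Z_i$ on $A$ and all single-qubit Paulis on $Q$.

For $i\in A$ we have $X_ieV=\pm eVX_i$. Conjugation by $X_i$ thus replaces $K$ by $X_iKX_i$ in each block, a change of norm at most $5/t$. Combining $X_i$ and $Z_i$ gives $6/t$ for $Y_i$. ∎

### C. A scaling pitfall for privacy

*Proof of Theorem 1.* If $k$ is even, replace it by $k-1$, which leaves $r$ unchanged.

Put $M=\frac12+\frac14\tilde K$. By Lemmas 1 and 3, the measurement $\{M,\mathbb 1-M\}$ is $(12/t)$-DP. Since $HV=VH$, Lemma 2 applies to the state $V\psi$. An attack of strength at most $1/(4\kappa^2)$ therefore lowers the probability of $M$ from $\frac12$ to at most $\frac12-\gamma$, where $\gamma=1/(32\kappa^4)$.

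Take $\nu=\lceil10/\gamma^2\rceil$ independent copies. The classifier reports whether the fraction of outcomes $M$ exceeds $\frac12-\frac\gamma2$, and the attacker treats the copies in turn. By Hoeffding's inequality, the probability of this label falls from at least $1-e^{-5}>0.99$ to at most $e^{-5}<0.01$. The total strength is an absolute constant.

The classifier remains $(12/t)$-DP. Two neighbors differ within one copy, so the outcomes of the other copies have the same distribution. Conditioned on those outcomes, the two states of the affected copy are still neighbors.

Including the registers $E$, the construction uses at most $C_1km$ qubits for an absolute constant $C_1$. Choose $m=\lfloor n/(C_1k)\rfloor$ and pad the input with ignored qubits. For $n\ge144C_1k^3$ we have $m\ge144k^2$ and $12/t=O(kn^{-r/(r+1)})$.

If the attacker must start uncorrelated, place the $O(\log n)$ qubits of the registers $E$ among the ignored input qubits. The attacker first swaps them into its own system. Each swap is generated in time $\pi/2$ by the SWAP operator, which is one-body and has norm $1$. ∎

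For comparison, an arbitrary attack confined to $\ell$ fixed qubits has $\Delta\le2\ell\varepsilon$, as one sees by depolarizing those qubits one at a time in both states. So any classifier that separates two inputs with constant advantage has $\varepsilon=\Omega(1/n)$.

For $k=\lceil\log_2n\rceil$, Theorem 1 gives $\varepsilon=O(\log n/n)$, which is almost the strongest privacy possible. That classifier withstands arbitrary corruption of any fixed set of $\Omega(n/\log n)$ qubits, yet it fails under cross-talk of constant strength.

## V. Quantum Defenses

We give three guarantees:

1. *Differential privacy* alone yields a certificate matching Theorem 1.
2. *Pairwise couplings* allow a certificate independent of $n$.
3. *Local noise* allows one for every $k$.

### A. Differential privacy

**Theorem 2.** *There is an absolute constant $C$ such that, for every $(\varepsilon,\delta)$-DP classifier on $n$ qubits and every $k$-body attack,*
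$$\Delta\le C(\varepsilon+\delta)\,n^{r/(r+1)}\min\{\tau,\tau^{2/(r+1)}\},\qquad r=\lceil k/2\rceil.$$

We replace $M$ by a smoothed observable and balance the smoothing error against the speed of what remains. The balance parallels that between setup and update costs in Ambainis's quantum walk [22].

For $0<s\le\frac12$, obtain $M_s$ from $M$ by conjugating every qubit by each of $X$, $Y$ and $Z$ independently with probability $s$, and averaging. Write $\lambda=\lambda(M)$. Telescoping gives
$$\|M-M_s\|\le3sn\lambda. \tag{3}$$

**Lemma 4.** *Every Hermitian $k$-body operator $H$ satisfies*
$$\|[H,M_s]\|\le4\cdot40^k\,\lambda\sqrt n\,s^{-(r-1)/2}\,\|H\|.$$

*Proof. Reduction to one basis.* Put $H_z=\sum_Pz^{|P|}P\otimes B_P$. For $z\in[0,1]$ this is $H$ after local depolarization, so $\|H_z\|\le\|H\|$. Applying F1 to expectation values, with $[0,1]$ rescaled to $[-1,1]$, gives $\|H_3\|\le10^k\|H\|$.

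Choose a uniformly random Pauli axis on each qubit and fully dephase $H_3$ along these axes. This does not increase the norm. A term $P$ survives with probability $3^{-|P|}$, so the average result is $H$.

It therefore suffices to prove the bound with $4^k$ in place of $40^k$ for one choice of axes, which we relabel as $Z$. We may assume $H=h(Z_1,\dots,Z_n)$, where $h$ is multilinear of degree at most $k$, has Hermitian coefficients on $E$, and satisfies $\|h\|\le1$ on $[-1,1]^n$.

The smoothing maps commute, so we can write
$$M_s=\mathbb E\,O(b),\qquad O(b)=Z^bOZ^b,$$
where the $b_i$ are independent Bernoulli($s$) bits and $\lambda(O)\le\lambda$.

*Halving the order.* A polynomial $p$ of degree at most $2r$ satisfies the classical Hermite–Obreshkov formula
$$p(1)-p(0)=\sum_{j=1}^r\frac{c_j}{j!}\big(p^{(j)}(0)-(-1)^jp^{(j)}(1)\big),\qquad c_j=\frac{\binom rj}{\binom{2r}j}\le2^{-j}.$$
It follows by integrating $\int_0^1u^r(1-u)^rp^{(2r+1)}(u)\,du=0$ by parts.

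Label basis states by $x,y\in\{\pm1\}^n$. Apply the formula to $p(u)=h(y+u(x-y))$ and multiply by $\langle x|M_s|y\rangle$. This gives
$$[H,M_s]=\sum_{j=1}^rc_j\sum_{|I|=j}\big(A_IH_I-(-1)^jH_IA_I\big), \tag{4}$$
where
$$H_I=(\partial_Ih)(Z),\qquad\langle x|A_I|y\rangle=\langle x|M_s|y\rangle\prod_{i\in I}(x_i-y_i).$$
Only derivatives of order at most $r$ appear, which is why the exponent depends on $\lceil k/2\rceil$.

*Derivatives of the attack.* Applying F1 along lines through the origin gives $\|h\|\le4^k$ on $[-2,2]^n$. For uniform signs $\xi$, we have $h(x+\xi)=\sum_I\xi_I\,\partial_Ih(x)$. Averaging its square yields
$$\Big\|\sum_IH_I^2\Big\|\le16^k. \tag{5}$$

*Derivatives of the classifier.* Put $v=s(1-s)$ and define the Hermitian Fourier coefficients
$$\hat O_I=\mathbb E\Big[O(b)\prod_{i\in I}\frac{b_i-s}{\sqrt v}\Big].$$
Flipping $b_i$ changes $O(b)$ by at most $\lambda$. Parseval's identity therefore gives $\sum_{I\ni i}\hat O_I^2\le v\lambda^2\mathbb 1$ for each $i$.

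Let $\mathcal C_i$ denote conjugation by $Z_i$, and let $\mathcal D_i=1-s+s\mathcal C_i$. Then
$$\hat O_I=v^{|I|/2}\prod_{i\in I}(\mathcal C_i-1)\prod_{i\notin I}\mathcal D_i\,O,\qquad A_I=Z_I\prod_{i\in I}(1-\mathcal C_i)\prod_{i=1}^n\mathcal D_i\,O.$$
Since $(1-\mathcal C_i)\mathcal D_i=(1-2s)(1-\mathcal C_i)$, we obtain $A_I=(2s-1)^jv^{-j/2}Z_I\hat O_I$ for $|I|=j$. Also $A_I^\dagger=(-1)^jA_I$ and $v\ge s/2$. Hence
$$\Big\|\sum_{|I|=j}A_IA_I^\dagger\Big\|=\Big\|\sum_{|I|=j}A_I^\dagger A_I\Big\|\le n\lambda^2(2/s)^{j-1}. \tag{6}$$

*Combining the bounds.* Apply the Cauchy–Schwarz inequality $\|\sum S_IT_I\|^2\le\|\sum S_IS_I^\dagger\|\,\|\sum T_I^\dagger T_I\|$ to (4). With (5) and (6),
$$\|[H,M_s]\|\le2\cdot4^k\lambda\sqrt n\sum_{j=1}^r2^{-j}(2/s)^{(j-1)/2}\le4\cdot4^k\lambda\sqrt n\,s^{-(r-1)/2}.\qquad∎$$

*Proof of Theorem 2.* Put $\beta=40^4$, so that $40^k\le1600\,\beta^{(r-1)/2}$. The expectation of $M-M_s$ changes by at most $2\|M-M_s\|\min\{1,\tau\}$. By (1), (3) and Lemma 4,
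$$\Delta\le6sn\lambda\min\{1,\tau\}+6400\,\lambda\tau\sqrt n\,(\beta/s)^{(r-1)/2}.$$
Choose $s=\beta(\max\{1,\tau\}^2/n)^{1/(r+1)}$. If $s\le\frac12$, substitution and Lemma 1 give the theorem with $C=6\beta+6400$.

If $s>\frac12$, use $M_{1/2}$ instead. It is a multiple of the identity, so the second term is absent and the first only decreases. ∎

The proof uses nothing about the Hermitian operator $M$ except $\lambda(M)$. By the duality in [11], it also gives a speed limit for the input state $\rho$ and the attacked state $\rho'$:
$$\|\rho'-\rho\|_{W_1}=O\big(n^{r/(r+1)}\min\{\tau,\tau^{2/(r+1)}\}\big).$$
Theorem 1 shows that the power of $n$ is optimal here as well.

### B. Pairwise couplings

Call an attack *pairwise* if $E$ consists of qubits and every term of $H(u)$ acts on at most two qubits in total. This includes $ZZ$ cross-talk with any connectivity. The Hamiltonian $H_E$ remains unrestricted. Our argument adapts the use of Grothendieck's inequality for quadratic polynomials by Aaronson et al. [23].

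**Theorem 3.** *Under a pairwise attack, an $(\varepsilon,\delta)$-DP classifier satisfies $\Delta\le24(\varepsilon+\delta)\tau$.*

*Proof.* Let $P_a$ range over the single-qubit Paulis of both parties, and write
$$H=c+\sum_ah_aP_a+\sum_{a,b}J_{ab}P_aP_b.$$
Here $J$ is real and symmetric, and it vanishes when $a,b$ belong to the same qubit.

Any vector $z$ with entries in $[-1,1]$ defines a product state with Bloch coordinates $z_a/\sqrt3$. Its energy is $h\cdot z/\sqrt3+f(z)$, where $f(z)=c+z^{\mathsf T}Jz/3$. Comparing $z$ with $-z$ gives $\sum_a|h_a|\le\sqrt3\|H\|$ and $|f(z)|\le\|H\|$. So for sign vectors $x,y$,
$$x^{\mathsf T}Jy=3f\big(\tfrac{x+y}2\big)-3f\big(\tfrac{x-y}2\big)\le6\|H\|.$$

The Hermitian operators $A_a=\mathrm i[M,P_a]$ have norm at most $\lambda=\lambda(M)$. For a unit vector $\phi$,
$$\langle\phi|\mathrm i[M,H]|\phi\rangle=\sum_ah_a\langle\phi|A_a|\phi\rangle+2\sum_{a,b}J_{ab}\operatorname{Re}\langle A_a\phi,P_b\phi\rangle.$$
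By F5, its absolute value is at most $(\sqrt3+12\cdot1.783)\lambda\|H\|\le24\lambda\|H\|$. Now apply (1) and Lemma 1. ∎

For example, let $H=\sum_{ij}J_{ij}Z_i\otimes Z_j^E$ with $J$ an $n\times n$ Hadamard matrix. Then $\|H\|\le n^{3/2}$ while $\sum_P\|B_P\|=n^2$. Theorem 3 gains a factor of order $\sqrt n$ over summing the terms.

### C. Local noise

Suppose that, after the attack, each input qubit passes independently through a channel
$$\mathcal N(\rho)=q\,\mathcal A(\rho)+(1-q)\operatorname{tr}(\rho)\,\omega, \tag{7}$$
where $\mathcal A$ is a channel, $\omega$ is a state and $0<q\le1$. Depolarization and erasure have this form. An arbitrary classifier follows.

**Theorem 4.** *For every $n$, a $k$-body attack on this classifier satisfies*
$$\Delta\le\frac{k\tau}{\lfloor1/q\rfloor}.$$
*An attack by any channel whose Kraus operators are combinations of Pauli strings of weight at most $k$ satisfies $\Delta\le k/\lfloor1/q\rfloor$.*

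The defense is a quantum form of the randomized ablation of Levine and Feizi [24]. Kuwahara [25] also bounds commutators by splitting an operator into commuting parts, but that bound depends on the locality of both operators. Ours needs no locality assumption on the classifier.

*Proof.* Absorbing part of the second term of (7) into $\mathcal A$, we may assume $q=1/m$ for an integer $m$.

Expanding $\mathcal N^{\otimes n}$ writes the effective measurement element as $M=\mathbb E_SM_S$. The set $S$ contains each qubit independently with probability $1/m$, and $0\le M_S\le\mathbb 1$ acts only on $S$. Color the qubits independently and uniformly with $m$ colors. Each color class $S_j$ is distributed as $S$, so
$$M=\frac1m\,\mathbb E\,T,\qquad T=\sum_{j=1}^mM_{S_j}.$$

The summands of $T$ act on disjoint sets, and a Pauli string of weight at most $k$ meets at most $k$ of them. The sum of those summands has spectrum in $[0,k]$. Hence, for any $k$-body operator $W$, all matrix elements of $e^{\mathrm i\theta T}We^{-\mathrm i\theta T}$ have frequencies in $[-k,k]$. By F2, $\|[T,W]\|\le k\|W\|$, and so
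$$\|[M,W]\|\le k\|W\|/m.$$
Taking $W=H(u)$ in (1) proves the first claim.

For a channel $\Lambda$ with Kraus operators $L_a$, take $W=\sum_aL_a\otimes|a\rangle\langle0|$. Then $\|W\|=1$ and $\Lambda^\dagger(M)-M=\langle0|W^\dagger[M,W]|0\rangle$, which proves the second claim. ∎

**Corollary 5.** *Suppose instead that each qubit passes through an $\varepsilon$-locally private channel, meaning $\mathcal N(\rho)\le e^\varepsilon\mathcal N(\rho')$ for all single-qubit states. Then every $k$-body attack satisfies $\Delta\le3\varepsilon k\tau$.*

*Proof.* Put $\omega=\mathcal N(\mathbb 1/2)$ and $\eta=\tanh(\varepsilon/2)$. Comparing the two eigenstates of $P\in\{X,Y,Z\}$ gives $-\eta\omega\le\mathcal N(P/2)\le\eta\omega$. The Choi matrix therefore satisfies
$$\mathbb 1\otimes\omega+\sum_PP^{\mathsf T}\otimes\mathcal N(P/2)\ge(1-3\eta)\,\mathbb 1\otimes\omega.$$
If $0<3\eta\le1$, then (7) holds with $q=3\eta$, and $1/\lfloor1/q\rfloor\le2q\le3\varepsilon$. If $3\eta>1$, the bound $\Delta\le\tau$ suffices. If $\eta=0$, the channel is constant. ∎

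*Optimality.* Take erasure with $q=1/m$ and $k\le m\le n$, and let the classifier report whether some surviving qubit equals $1$. On the span of $|0^n\rangle$ and $|1^k0^{n-k}\rangle$, the commutator of $M$ with $X_1\cdots X_k$ has norm $1-(1-q)^k=qk(1-O(qk))$. The constant in Theorem 4 is thus optimal. Flipping $m$ qubits takes strength $\frac\pi2\lceil m/k\rceil$ and raises the probability from $0$ to at least $1-1/e$. So the certified strength has the optimal order $1/(qk)$.

*Accuracy.* Strong noise need not destroy the task. Suppose that measuring every $Z_i$ always gives a mean of at least $\alpha$ on one class and at most $-\alpha$ on the other. Use erasure with $1/q=m=\lfloor\alpha^2n/10\rfloor\ge1$, and output the sign of the sum of the surviving values. Chebyshev's inequality bounds the error by $m/(\alpha^2n)\le0.1$. By Theorem 4, the prediction stays correct up to strength $m/(4k)$, which grows linearly in $n$.

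## VI. Discussion & Future Directions

*a) Privacy and robustness.* Robustness from noise is often derived by first proving DP. For coherent attacks, that intermediate step loses a polynomial factor. By Corollary 5, local privacy at level $n^{-r/(r+1)}$ certifies strength of order $n^{r/(r+1)}$ for fixed $k$. By Theorem 1, privacy of the classifier as a whole at the same order can fail at constant strength.

*b) Scope.* The attacks act on the data register before the classifier and its noise layer. Cross-talk during the classifier's own circuit is not covered. Theorem 1 uses an engineered classifier and collective couplings to the attacker's system. It limits what can be deduced from DP, and does not show that a deployed model is vulnerable. The constants in Theorems 1 and 2 are large and unoptimized.

*c) Open questions.* Theorems 1 and 2 differ by a factor $O(k)$. We have not shown that the power $\tau^{2/(r+1)}$ is optimal for large $\tau$. We also have not determined the exact exponent for fixed $k\ge3$ when the attacker has no system of its own.

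## VII. Conclusion

For fixed $k$, differential privacy protects an $n$-qubit classifier against $k$-body cross-talk of constant strength once $\varepsilon$ is well below $n^{-r/(r+1)}$, where $r=\lceil k/2\rceil$. At that order, it can fail completely. Restricting the hardware to pairwise couplings removes the dependence on $n$. So does applying independent noise to each input qubit, whatever classifier follows.
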